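\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Euler}{\mathrm{Euler}}

\begin{document}
\title{On the conformal Gauss-Bonnet-Chern inequality for LCF manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fang's Gauss-Bonnet-Chern inequality for the total $Q$-curvature of a complete, even-dimensional, locally conformally flat (LCF) manifold with finitely many conformally flat ends, near which the scalar curvature is non-negative. The proof uses neither logarithmic potentials nor normal metrics. The analysis on an end reduces to a calculus lemma and one comparison with a Poisson integral.
\end{abstract}

\maketitle

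\section{Introduction}

Let $(M,g)$ be a locally conformally flat (LCF) manifold of even dimension $n=2m$. In suitable local coordinates $g=e^{2w}g_0$, with $g_0$ the Euclidean metric, and Branson's $Q$-curvature is given by
\begin{equation}\label{Q}
Q_g\,dv_g=(-\Delta)^m w\,dx,\qquad \Delta=\partial_1^2+\cdots+\partial_n^2 .
\end{equation}
Put $C_n=\big(((n-2)!!)^2\,|S^{n-1}|\big)^{-1}$, where $(n-2)!!=2^{m-1}(m-1)!$. When $M$ is closed, $C_n\int_MQ_g\,dv_g$ is the Euler characteristic $\Euler(M)$.

For complete manifolds the equality becomes an inequality. This was found by Cohn-Vossen~\cite{CV} and Huber~\cite{H} for surfaces, and by Chang, Qing and Yang~\cite{CQY1,CQY2} in dimension four. The result for all even dimensions is the main theorem of Fang~\cite{F}:

\begin{theorem}\label{main}
Let $(M,g)$ be a complete LCF manifold of even dimension $n$ with finitely many conformally flat ends. Suppose that the scalar curvature $R_g$ is non-negative near the ends and that $\int_M|Q_g|\,dv_g<\infty$. Then
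\[
C_n\int_MQ_g\,dv_g\le \Euler(M).
\]
\end{theorem}

The proofs known to us for $n\ge4$, those of \cite{CQY1,CQY2,F} and the later ones of Ndiaye-Xiao~\cite{NX}, Buzano-Nguyen~\cite{BN} and Li~\cite{L1,L2}, pass through the logarithmic potential of $Q_g\,dv_g$. One first estimates the potential by singular integrals. One then shows that the metric is \emph{normal}, that is, that $w$ equals the potential up to a constant (or a multiple of $\ln|x|$). Finally, in order to use completeness, one proves an exponential estimate for the potential, such as \cite[Lemma 3.2]{CQY1}. Li, Wei and Xu~\cite{LWX} shortened the second step on $\mathbb R^n$ by using the superharmonicity of $e^{(m-1)w}$; for the sharp upper bound they appeal to the earlier theorem.

The purpose of this paper is to prove Theorem~\ref{main} without any of these three steps. On an end, let $z$ be the slope of the spherical average of $w+\ln|x|$, as a function of $t=\ln|x|$. Integration of \eqref{Q} leaves a boundary term $Dz$, where $D$ is a product of operators $1+a\,d/dt$ with $a$ real. By a calculus lemma, $z$ has a limit, which is that of $Dz$ if it is finite. The limit is non-negative because the averaged metric is complete. For $n\geq4$ this last fact follows in a few lines from the minimum principle, with no hypothesis on $Q_g$ at all. Dimension two has a short argument of its own.

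The same proof gives slightly more: it suffices that one of $Q_g^+$, $Q_g^-$ be integrable, and for $n\ge4$ the deficit is at most the number of ends (Theorem~\ref{global}). On $\mathbb R^n$, the sufficiency of $Q_g^-\in L^1$ is due to \cite{LWX}. The bound on the deficit is due to \cite{L2} on $\mathbb R^n$ and in dimension four. We do not recover the isoperimetric meaning of the deficit \cite{CQY1,NX,BN}, and we do not discuss the separate finiteness theorem for the Pfaffian in \cite{F}.

Several ingredients are borrowed. Spherical averaging and the resulting ordinary differential equation come from \cite{CQY1,F}. The calculus lemma is a variant of an exercise of Hardy~\cite{Ha}; see also \cite{LJ}. The Poisson comparison is a classical form of the weak Harnack inequality. The closest use of the minimum principle that we know is in \cite[Section 3]{LWX}, where $e^{(m-1)w}$ is compared with one multiple of $|x|^{2-n}$; this leads to the bound $C_n\int_{\mathbb R^n}Q_g\,dv_g\le2$. Making the comparison on every sphere is what allows us to use completeness and reach the sharp constant.

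Section~\ref{prelim} fixes the notation and integrates \eqref{Q} over an annulus. Section~\ref{ineq} contains the proof of Theorem~\ref{main}.

\section{The $Q$-curvature of LCF metrics}\label{prelim}

\subsection{The closed case}

Besides \eqref{Q}, we need the standard formula
\begin{equation}\label{R}
R_g=-2(n-1)e^{-2w}\big(\Delta w+(m-1)|\nabla w|^2\big).
\end{equation}
As in \cite{F}, the starting point is the Gauss-Bonnet-Chern formula for closed manifolds, in the form due to Branson, Gilkey and Pohjanpelto~\cite{BGP} (see also \cite{B}): \emph{if $(X,g)$ is a closed LCF manifold of even dimension $n$, then}
\begin{equation}\label{closed}
C_n\int_XQ_g\,dv_g=\Euler(X).
\end{equation}
Orientability is not needed, since both sides double on a double cover. This is the only fact about $Q$-curvature that we quote.

\subsection{The case of an end}

As in \cite{CQY2} and \cite[Section 3.3]{F}, we say that $M$ has $k$ \emph{conformally flat ends} if
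\[
M=N\cup E_1\cup\cdots\cup E_k ,
\]
where $N$ is a compact manifold with boundary $\bigcup_i\partial E_i$, the $E_i$ are disjoint, and each $(E_i,g)$ is isometric to $E=\{x\in\mathbb R^n:|x|\ge1\}$ with a smooth metric $e^{2w_i}g_0$.

Consider one such metric $g=e^{2w}g_0$ on $E$. Write $x=e^t\theta$, with $t\ge0$ and $\theta\in S^{n-1}$, so that
\[
g=e^{2u}(dt^2+d\theta^2),\qquad u=w+t .
\]
For a function $f$ on $E$, let
\[
\bar f(t)=\frac1{|S^{n-1}|}\int_{S^{n-1}}f(e^t\theta)\,d\theta .
\]
A prime, or $\partial$, denotes the derivative in $t$. We define the \emph{slope} $z$ and the \emph{flux} $F$ of the end by
\begin{equation}\label{def}
z=\bar u'=1+\bar w',\qquad F=Dz,\qquad
D=\prod_{j=1}^{m-1}\Big(1-\frac{\partial}{2j}\Big)\Big(1+\frac{\partial}{2j}\Big).
\end{equation}
For $n=2$ the product is empty and $F=z$.

\begin{lemma}\label{flux}
For every $T\ge0$,
\[
C_n\int_{\{0\le t\le T\}}Q_g\,dv_g=F(0)-F(T).
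\]
\end{lemma}

\begin{proof}
In polar coordinates,
\begin{equation}\label{lap}
\overline{\Delta f}=e^{-2t}\,\partial(\partial+n-2)\bar f .
\end{equation}
Apply this $m$ times, using $\partial\circ e^{-2jt}=e^{-2jt}(\partial-2j)$:
\[
e^{nt}\,\overline{\Delta^mw}
=\prod_{j=0}^{m-1}(\partial-2j)(\partial+n-2-2j)\,\bar w
=\partial^2\prod_{j=1}^{m-1}(\partial^2-4j^2)\,\bar w .
\]
Since $\prod_{j=1}^{m-1}4j^2=((n-2)!!)^2$, this says that $e^{nt}\,\overline{(-\Delta)^mw}=-((n-2)!!)^2F'$. Now integrate \eqref{Q}, with $dx=e^{nt}\,dt\,d\theta$.
\end{proof}

\section{The conformal Gauss-Bonnet-Chern inequality}\label{ineq}

We work under the following assumptions, either on $M$ or on a single end $E$:

\smallskip
\textbf{(A1)} $g$ is complete, that is, every divergent curve has infinite length;

\textbf{(A2)} $R_g\ge0$ on the ends;

\textbf{(A3)} at least one of $Q_g^+=\max(Q_g,0)$ and $Q_g^-=\max(-Q_g,0)$ is integrable with respect to $dv_g$.

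\smallskip
If $R_g\geq0$ only near infinity, we obtain (A2) by moving a compact piece of each end into $N$ and dilating the coordinate $x$. We first treat one end.

\begin{theorem}\label{end}
Let $g=e^{2w}g_0$ satisfy {\rm(A1)--(A3)} on $E$. Then, as $t\to\infty$, the slope and the flux converge to the same finite number $\nu\ge0$. If $n\ge4$, then $\nu\le1$.
\end{theorem}

Closing up the ends then gives the following result, which contains Theorem~\ref{main}.

\begin{theorem}\label{global}
Let $(M,g)$ be an LCF manifold of even dimension $n$ with $k$ conformally flat ends, satisfying {\rm(A1)--(A3)}. Then $Q_g$ is integrable and
\[
\Euler(M)-C_n\int_MQ_g\,dv_g=\nu_1+\cdots+\nu_k ,
\]
where $\nu_i\ge0$ is the limiting slope of $E_i$. If $n\ge4$, then each $\nu_i\le1$.
\end{theorem}

Subsections 3.1 and 3.2 prove Theorem~\ref{end}, and Subsection 3.3 proves Theorem~\ref{global}.

\subsection{One end -- the averaged equation}

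We say that a function on $[0,\infty)$ \emph{has a limit} if it converges in $[-\infty,+\infty]$ as $t\to\infty$.

\begin{lemma}\label{hardy}
Let $z$ be a smooth real function on $[0,\infty)$. If $Dz$ has a limit, then $z$ has a limit. If moreover $\lim z$ is finite, then $\lim Dz=\lim z$.
\end{lemma}

\begin{proof}
If the statement holds for two operators in place of $D$, it holds for their composition. So we may replace $Dz$ by $z+az'$, with $a$ real.

Suppose that $\liminf z<\alpha<\beta<\limsup z$. Then $z$ has local maxima above $\beta$, and local minima below $\alpha$, at arbitrarily large times. At these points $z+az'=z$, so $z+az'$ has no limit. This proves the first assertion.

If $\lim z$ is finite, the mean value theorem gives $t_j\in(j,j+1)$ with $z'(t_j)=z(j+1)-z(j)\to0$. Hence $z+az'$ tends to $\lim z$ along $t_j$, which proves the second assertion.
\end{proof}

\subsection{One end -- the averaged metric}

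We next show that the rotationally symmetric metric $e^{2\bar w}g_0$ is complete.

\begin{proposition}\label{complete}
If $g=e^{2w}g_0$ satisfies {\rm(A1)} and {\rm(A2)} on $E$, then $\int_0^\infty e^{\bar u}\,dt=\infty$.
\end{proposition}

\begin{proof}[Proof for $n\ge4$]
By \eqref{R} and (A2), the positive function $\phi=e^{(m-1)w}$ is superharmonic. Fix $r=e^t\ge1$ and form the exterior Poisson integral
\[
h(y)=\frac1{|S^{n-1}|}\int_{S^{n-1}}\frac{r^{n-2}(|y|^2-r^2)}{|y-r\theta|^n}\,\phi(r\theta)\,d\theta,\qquad |y|>r .
\]
It is harmonic, takes the boundary values $\phi$ on $|y|=r$, and tends to $0$ at infinity (see \cite[Chapter 4]{ABR}). Since $\phi>0$, the minimum principle gives $\phi\ge h$ on $|y|>r$.

For $|y|=2r$ we have $|y-r\theta|\le3r$, so the kernel is at least $3^{1-n}$. Together with H\"older's inequality, this gives
\[
\big(\,\overline{e^w}(t)\big)^{m-1}\le\bar\phi(t)\le3^{n-1}\min_{|y|=2r}\phi(y)\le3^{n-1}e^{(m-1)\bar w(t+\ln2)} .
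\]
As $n-1\le3(m-1)$ and $u=w+t$, it follows that
\begin{equation}\label{harnack}
\overline{e^u}(t)\le27\,e^{\bar u(t+\ln2)} .
\end{equation}
By (A1), every ray has infinite length: $\int_0^\infty e^{u(t,\theta)}\,dt=\infty$ for all $\theta$. Averaging in $\theta$ gives $\int_0^\infty\overline{e^u}\,dt=\infty$, and \eqref{harnack} finishes the proof.
\end{proof}

\begin{proof}[Proof for $n=2$]
We show that $\bar u'\ge0$ everywhere, by the classical focal point argument (compare \cite{K}). If this fails, then after shrinking the end and translating $t$ we may assume $\bar u'(0)=-c<0$. Expand
\[
\partial u(0,\theta)=-c+\sum_{j\ge1}(a_j\cos j\theta+b_j\sin j\theta),
\]
and put $h=\sum_{j\ge1}j^{-1}e^{-jt}(a_j\cos j\theta+b_j\sin j\theta)$. This function is smooth, bounded and harmonic on $E$. Hence $\tilde g=e^{2h}g$ is complete and has Gaussian curvature $\tilde K\ge0$. Since $\partial(u+h)=-c$ at $t=0$, the geodesic curvature of $\partial E$ in $\tilde g$, with respect to the normal pointing into $E$, is $ce^{-(u+h)}$. It is therefore bounded below by a constant $\kappa>0$.

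By completeness there is a point at $\tilde g$-distance $\ell>1/\kappa$ from $\partial E$, and a shortest geodesic from $\partial E$ to that point. The second variation of its length, along the normal field of size $1-s/\ell$, is at most
\[
\int_0^\ell\Big(\frac1{\ell^2}-\tilde K\,\Big(1-\frac s\ell\Big)^2\Big)\,ds-\kappa\le\frac1\ell-\kappa<0 .
\]
This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{end}]
By Lemma~\ref{flux} and (A3), $F=Dz$ has a limit. By Lemma~\ref{hardy}, $z$ has a limit $\nu\in[-\infty,+\infty]$.

If $\nu<0$, then $\bar u\le C-\varepsilon t$ for some $\varepsilon>0$, which contradicts Proposition~\ref{complete}. So $\nu\ge0$.

By \eqref{R} and (A2) we have $\Delta w\le0$, so $e^{(n-2)t}\bar w'$ is non-increasing by \eqref{lap}. Thus
\[
z(t)\le1+\bar w'(0)\,e^{-(n-2)t}.
\]
Hence $\nu$ is finite, and $\nu\le1$ if $n\ge4$. The second part of Lemma~\ref{hardy} now gives $F\to\nu$.
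\end{proof}

\subsection{LCF manifolds with several ends}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $F_i$ be the flux of $E_i$. By Lemma~\ref{flux} and Theorem~\ref{end},
\begin{equation}\label{outer}
C_n\int_{E_i}Q_g\,dv_g=F_i(0)-\nu_i .
\end{equation}
This is finite, so by (A3) both $Q_g^+$ and $Q_g^-$ are integrable.

Choose a smooth metric $\hat g$ conformal to $g$ which equals $g$ near $N$, and equals $|x|^{-4}g_0$ on the part $\{t\ge1\}$ of each end. In the coordinate $x/|x|^2$ the latter metric is Euclidean. So $\hat g$ extends to an LCF metric on the closed manifold $X$ obtained by adding one point to each end. Now $M$ retracts onto $N$, and $X$ is $N$ with $k$ balls attached along odd-dimensional spheres. Therefore $\Euler(X)=\Euler(M)+k$.

On $E_i$, the flux of $\hat g$ is $F_i(0)$ at $t=0$. For $t\ge1$ its slope, and hence its flux, is the constant $-1$. Applying \eqref{closed} and Lemma~\ref{flux} to $\hat g$, we get
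\begin{equation}\label{inner}
\Euler(M)+k=C_n\int_NQ_g\,dv_g+\sum_{i=1}^k\big(F_i(0)+1\big).
\end{equation}
Substituting \eqref{outer} into \eqref{inner} yields
\[
\Euler(M)=C_n\int_MQ_g\,dv_g+\sum_{i=1}^k\nu_i .
\]
The bounds on the $\nu_i$ are those of Theorem~\ref{end}. This proves Theorem~\ref{global}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
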